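\documentclass[11pt,leqno]{amsart}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\Hn}{\mathcal H^{n-1}}
\newcommand{\V}{\mathcal V}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dive}{div}
\numberwithin{equation}{section}

\title[Sets of almost constant Riesz potential]{Sharp stability for sets of almost constant Riesz potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set whose Riesz potential is constant on its own boundary is a ball. We prove the sharp quantitative form of this fact in every dimension $n\geq2$ and for every exponent. If the potential of a set of finite perimeter and bounded volume is close in $L^1$ of the boundary to a given positive constant, then the set is linearly close to a finite union of distant balls, whose radii and separation obey optimal bounds. We deduce a linear bound on the Fraenkel asymmetry with optimal dependence on the size of the set. For a range of exponents including the Newtonian one, we also place the boundary of an arbitrary bounded open set in an annulus whose width is linear in the oscillation of the potential.
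\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

The shape of a homogeneous liquid held together by its own gravity has been studied since Newton (see \cite{Li} for the classical theory). When the liquid is at rest, its free surface must be a level surface of the potential it generates. In $n$ dimensions, and with a general Riesz kernel, one is led to the overdetermined problem
\begin{equation}\label{eq:problem}
v_E=\text{const.}\quad\text{on }\pa E,\qquad\text{where}\quad v_E(x):=\int_E\frac{dy}{|x-y|^\alpha}\quad\text{and}\quad\alpha\in(0,n).
\end{equation}
This is the Euler--Lagrange equation of the energy $\V(E):=\int_Ev_E\,dx$ at fixed volume, and balls are solutions. The following is known.
\begin{enumerate}[(R1)]
\item Among regular bounded domains, balls are the only solutions. By moving planes, this was proved by Fraenkel \cite{Fr} for the Newtonian kernel and by Reichel \cite{Re} for convex sets and less singular kernels. It was extended to $\alpha<n-1$ by Lu and Zhu \cite{LZ}, and to $\alpha<n-\frac13$ by Choksi, Neumayer and Topaloglu \cite{CNT}.
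\item Continuous Steiner symmetrization reaches the most singular kernels as well, as G\'omez-Serrano, Park, Shi and Yao \cite{GPSY} showed in their work on stationary patches. See \cite{BF} for a related rigidity theorem for measurable sets.
\item Balls are stable \emph{maximizers} of $\V$: the energy deficit controls the square of the asymmetry \cite{BC,FL,FP}.
\end{enumerate}

In this article we determine the shape of sets that solve \eqref{eq:problem} only approximately. Such sets need not be close to maximizers, so (R3) does not apply. The analogous question has been widely studied for Serrin's problem \cite{ABR}, for the mean curvature \cite{CM,CV,JN}, and for the nonlocal mean curvature \cite{CFMN}. For \eqref{eq:problem}, the closest estimates we know of are those of \cite{CKY,Pa}, which are specific to the logarithmic kernel in the plane. We are not aware of an earlier stability estimate for Riesz kernels. There are two obstacles.

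\smallskip
\noindent{\bf Obstacle (i).} The potential is insensitive to changes of small volume. An approximate solution can therefore be arbitrarily rough, and no interior ball condition or density estimate is available.

\noindent{\bf Obstacle (ii).} Distant pieces barely interact, so approximate solutions can split.

\smallskip
We measure the error in \eqref{eq:problem} in two ways, in $L^1$ and in $L^\infty$, and obtain the optimal rates in both. Throughout, $n\geq2$, $B=B_1(0)$, $\om_n=|B|$, and $c_*$ is the value of $v_B$ on $\pa B$.

\subsection{Integral errors and sets of finite perimeter}

After a dilation, the constant in \eqref{eq:problem} equals $c_*$. Our main result assumes no bound on the perimeter or the diameter.

\begin{theorem}\label{thm:main}
Let $\alpha\in(0,n)$ and $\Lambda>0$. There exist $\delta_0,C>0$ depending on $n,\alpha,\Lambda$ with the following property. Let $E\subset\R^n$ be a set of finite perimeter with
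\[
|E|\leq\Lambda,\qquad \delta:=\int_{\pa^*E}|v_E-c_*|\,d\Hn\leq\delta_0 .
\]
Then there are $N\geq0$ disjoint balls $B_{r_i}(x_i)$ such that
\begin{enumerate}[\rm(i)]
\item $\big|E\triangle\bigcup_{i=1}^NB_{r_i}(x_i)\big|\leq C\delta$;
\item $|x_i-x_j|^{-\alpha-1}\leq C\delta$ for $i\neq j$;
\item $|r_i-1|\leq C\delta^{\alpha/(\alpha+1)}$ for all $i$, and $|r_1-1|\leq C\delta$ if $N=1$.
\end{enumerate}
\end{theorem}

Taking $\delta=0$, we see that balls are the only sets of positive finite measure and finite perimeter, bounded or not, whose potential is constant on the reduced boundary.

One may also fix the volume and leave the constant free. For $|E|=\om_n$ define the asymmetry and the mean radius by
\[
A(E):=\min_{z\in\R^n}|E\triangle B_1(z)|,\qquad L(E):=\inf_{z\in\R^n}\frac1{\om_n}\int_E|x-z|\,dx,
\]
and note that $\frac n{n+1}\leq L(E)\leq\diam E$.

\begin{theorem}\label{thm:ball}
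Let $\alpha\in(0,n)$. If $E$ has finite perimeter, $|E|=\om_n$ and $L(E)<\infty$, then
\[
A(E)\leq C(n,\alpha)\,L(E)^{\alpha+1}\,\inf_{c\in\R}\int_{\pa^*E}|v_E-c|\,d\Hn .
\]
\end{theorem}

Let us comment on the proofs. We cut $E$ into parallel chords. Two chords attract each other in the direction that aligns their midpoints, and the total force on a chord is the difference of $v_E$ at its endpoints. Hence the midpoints of an approximate solution lie close to a hyperplane (Lemma~\ref{lem:force}). This mechanism is the infinitesimal form of continuous Steiner symmetrization \cite{Br}. Its use for interaction energies, including a lower bound for the force between two intervals, is due to Carrillo, Hittmeir, Volzone and Yao \cite{CHVY}, and it underlies \cite{GPSY}. We use it without deforming the set, so that no regularity is needed. The main new ingredient is Proposition~\ref{prop:geom}, a purely geometric inequality which bounds the distance to a ball \emph{linearly} by the mean displacement of the midpoints, with a constant depending only on $n$.

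\subsection{Uniform errors and open sets}

Stability for overdetermined problems is often expressed by the width of an annulus containing the boundary, with constants depending on the regularity of the domain \cite{ABR,CV}. Here no such dependence is needed.

\begin{theorem}\label{thm:annulus}
Let $\alpha\in(0,n)$, and let $E$ be an open set with $|E|=\om_n$ and $\diam E\leq D$. If $\alpha\geq n-1$, assume also that $E$ has perimeter at most $D$. Then there are $z\in\R^n$ and $0\leq r_-\leq r_+$ such that
\[
B_{r_-}(z)\subset E\subset B_{r_+}(z),\qquad r_+-r_-\leq C(n,\alpha,D)\,\osc_{\pa E}v_E .
\]
\end{theorem}

For instance, let $n=3$ and $\alpha=1$, and suppose $v_E+\frac12\Omega^2(x_1^2+x_2^2)$ is constant on $\pa E$, with the rotation axis through the barycenter. Then this rotating figure lies between two concentric spheres at distance $C(D)\Omega^2$, whatever its topology or smoothness. This is the order of the flattening of slowly rotating Maclaurin spheroids.

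\begin{remark}[\emph{Optimality}]\label{rem:sharp}
The linear rates in the three theorems are optimal. So are the exponents $\alpha+1$ and $\alpha/(\alpha+1)$ in Theorem~\ref{thm:main}, and the power of $L(E)$ in Theorem~\ref{thm:ball}.
\end{remark}

\medskip
\noindent{\bf Outline of the article.}

\noindent -- Section~\ref{sec:prelim} collects elementary facts about potentials and chords.

\noindent -- Section~\ref{sec:midpoints} contains the two inequalities for midpoints.

\noindent -- Theorems~\ref{thm:main} and \ref{thm:ball} are proved in Section~\ref{sec:L1}, and Theorem~\ref{thm:annulus} in Section~\ref{sec:Linfty}.

\noindent -- Section~\ref{sec:open} lists two remaining questions, and the appendix justifies Remark~\ref{rem:sharp}.

\section{Preliminaries}\label{sec:prelim}

All sets are Borel. We write $k(z)=|z|^{-\alpha}$, $\sigma$ for the uniform probability measure on $\Sp$, and $P(E;U)=\Hn(\pa^*E\cap U)$; see \cite{Ma} for sets of finite perimeter. The letter $C$ stands for a positive constant depending only on the parameters allowed in the statement being proved.

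\subsection{Basic properties of the potential}

If $|E|<\infty$, then $v_E$ is continuous. Comparing with a ball centered at the point of evaluation gives
\begin{equation}\label{eq:sup}
0\leq v_E\leq C|E|^{1-\alpha/n},\qquad\|v_E-v_F\|_\infty\leq C|E\triangle F|^{1-\alpha/n}.
\end{equation}
Since $\V(E)-\V(F)=\int(v_E+v_F)(\chi_E-\chi_F)$, the energy $\V$ is Lipschitz with respect to $|E\triangle F|$ among sets of bounded volume. The function $v_B$ is radial and strictly decreasing in the radius, and $v_{B_r}=c_*r^{n-\alpha}$ on $\pa B_r$.

If $\alpha<n-1$, then $\nabla k$ is locally integrable, and for a fixed $\beta\in(0,\min\{1,n-1-\alpha\})$ we have the standard estimates
\begin{equation}\label{eq:C1}
\|v_E\|_{C^{1,\beta}(\R^n)}\leq C(n,\alpha,|E|),\qquad\|\nabla v_E-\nabla v_F\|_\infty\leq C|E\triangle F|^{1-(\alpha+1)/n}.
\end{equation}
In this range the radial derivative of $v_B$ on $\pa B$ is $-\int_{\Sp}k(e_1-\theta)\,\theta_1\,d\Hn<0$.

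For every $\alpha\in(0,n)$ and every bounded set $F$ of finite perimeter,
\begin{equation}\label{eq:poho}
\int_{\pa^*F}v_F\;x\cdot\nu_F\,d\Hn=\Big(n-\frac\alpha2\Big)\V(F).
\end{equation}
Indeed, for $k_\tau(z)=(|z|^2+\tau^2)^{-\alpha/2}$ in place of $k$, the divergence theorem and symmetrization turn the left side into $\int_F\int_F[nk_\tau(x-y)+\frac12(x-y)\cdot\nabla k_\tau(x-y)]\,dx\,dy$. Now let $\tau\to0$ by dominated convergence.

\subsection{Chords}

A \emph{chord} of $E$ in the direction $e\in\Sp$ is a maximal nonempty open segment parallel to $e$, almost all of whose points lie in $E$. We denote the endpoints of a chord $I$ by $a_I,b_I$, with $a_I\cdot e<b_I\cdot e$, and set
\[
\ell_I=|b_I-a_I|,\qquad m_I=\tfrac12(a_I+b_I)\cdot e .
\]
Let $\mu_e$ be the measure on chords obtained by counting the chords on each line parallel to $e$ and integrating over $e^\perp$.

We call $E$ \emph{admissible} if it is bounded and open, or if it has finite measure and finite perimeter. In the first case every point of $E$ lies on a chord in each direction, and chords have their endpoints on $\pa E$. In the second case we use Vol'pert's slicing theorem and the coarea formula (\cite{Vo}; see also \cite{CCF}). They state that almost every line parallel to $e$ meets $E$, up to a null set, in finitely many chords, that their endpoints are exactly the points of $\pa^*E$ on that line, and that
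\begin{equation}\label{eq:coarea}
\int\big(g(a_I)+g(b_I)\big)\,d\mu_e(I)=\int_{\pa^*E}g\,|\nu_E\cdot e|\,d\Hn\qquad\text{for Borel }g\geq0 .
\end{equation}

In either case, almost every $x\in E$ lies on a chord $I_e(x)$, and we put $m_e(x)=m_{I_e(x)}$. If
\[
\rho(x,e)=\sup\{t\geq0\,:\,x+se\in E\text{ for a.e. }s\in(0,t)\},
\]
then $\rho$ is a Borel function and $m_e(x)=x\cdot e+\frac12(\rho(x,e)-\rho(x,-e))$. Polar coordinates about $x$ give
\begin{equation}\label{eq:rho}
\om_n\int_{\Sp}\rho(x,e)^n\,d\sigma(e)\leq|E|.
\end{equation}

Finally, let $E$ be bounded with barycenter $\bar x$, and let $t=\bar x\cdot e$. Since $m_I$ is the mean of $x\cdot e$ on $I$, we have $\int_E(m_e-t)=0$. The positive and negative parts of $m_e-t$ thus have equal integrals, whence
\begin{equation}\label{eq:center}
\iint_{\{m_e(x)>t\geq m_e(y)\}}\big(m_e(x)-m_e(y)\big)\,dx\,dy=\frac{|E|}2\int_E|m_e-\bar x\cdot e|\,dx .
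\end{equation}
Here and below, such double integrals are taken over $E\times E$.

\section{Two inequalities for the midpoints of chords}\label{sec:midpoints}

The first inequality passes from the potential to the midpoints.

\begin{lemma}\label{lem:force}
Let $E$ have finite measure and finite perimeter, or let $E$ be bounded and open with $\alpha<n-1$. For all $e\in\Sp$ and $t\in\R$,
\begin{equation}\label{eq:force}
\alpha\iint_{\{m_e(x)>t\geq m_e(y)\}}\frac{m_e(x)-m_e(y)}{\diam(I_e(x)\cup I_e(y))^{\alpha+2}}\,dx\,dy\leq\int|v_E(a_I)-v_E(b_I)|\,d\mu_e(I).
\end{equation}
If $E$ has finite perimeter, the right side is at most $\int_{\pa^*E}|v_E-c|\,d\Hn$ for every $c\in\R$.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{eq:coarea}. For two chords in the direction $e$, put
\[
\Phi(I,J)=\int_J\big(k(a_I-y)-k(b_I-y)\big)\,d\mathcal H^1(y),
\]
so that $v_E(a_I)-v_E(b_I)=\int\Phi(I,J)\,d\mu_e(J)$. Almost every pair of chords lies on distinct lines, and for such a pair
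\[
\Phi(I,J)=-\int_I\int_J\pa_ek(x-y)\,d\mathcal H^1(y)\,d\mathcal H^1(x)=-\Phi(J,I).
\]
The function $\Phi$ is $\mu_e\otimes\mu_e$-integrable. Indeed, $\iint|\Phi|$ is at most $\|v_E\|_\infty P(E)$ in the first case, by \eqref{eq:coarea}, and at most $\int_E\int_E|\nabla k(x-y)|\,dx\,dy$ in the second. By antisymmetry, the pairs with $m_I>t$ and $m_J>t$ contribute zero, and so
\begin{equation}\label{eq:balance}
\int_{\{m_I>t\}}\big(v_E(a_I)-v_E(b_I)\big)\,d\mu_e(I)=\iint_{\{m_I>t\geq m_J\}}\Phi(I,J)\,d\mu_e(I)\,d\mu_e(J).
\end{equation}

Fix chords on lines at distance $h>0$, with $d=m_I-m_J>0$. Let $T$ be the convolution of the indicator functions of $(-\ell_I/2,\ell_I/2)$ and $(-\ell_J/2,\ell_J/2)$. It is even and nonincreasing on $[0,\infty)$, and
\[
\Phi(I,J)=\alpha\int_\R\frac{u\,T(u-d)}{(h^2+u^2)^{1+\alpha/2}}\,du=\alpha\int_0^\infty\frac{u\,[T(u-d)-T(u+d)]}{(h^2+u^2)^{1+\alpha/2}}\,du .
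\]
The bracket is nonnegative, and $h^2+u^2\leq\diam(I\cup J)^2$ wherever it is nonzero. Moreover,
\[
\int_0^\infty u\,[T(u-d)-T(u+d)]\,du=\int_\R u\,T(u-d)\,du=d\,\ell_I\ell_J .
\]
Therefore $\Phi(I,J)\geq\alpha\,d\,\ell_I\ell_J\diam(I\cup J)^{-\alpha-2}$. Inserting this in \eqref{eq:balance} gives \eqref{eq:force}.
\end{proof}

The second inequality passes from the midpoints to the shape.

\begin{proposition}\label{prop:geom}
Let $E$ be admissible with $|E|=\om_nr^n>0$. Then
\[
|E\triangle B_r(0)|\leq\frac{C(n)}r\,M,\qquad\text{where}\quad M:=\int_{\Sp}\int_E|m_e(x)|\,dx\,d\sigma(e).
\]
\end{proposition}

\begin{proof}
By scaling, let $r=1$. Since $|E\triangle B|\leq2\om_n$, we may assume that $M$ is small. Let $O_e$ be the set of $x\in E$ whose chord $I_e(x)$ does not meet $e^\perp$. For $s>0$ put
\[
p(s)=\sigma(\{\theta:s\theta\in E\}),\qquad q(s)=\iint|\theta\cdot e|\,\chi_{O_e}(s\theta)\,d\sigma(\theta)\,d\sigma(e).
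\]
On a chord $I$ that does not meet $e^\perp$, the integral of $|x\cdot e|$ equals $\ell_I|m_I|$. Hence
\begin{equation}\label{eq:q}
\int_0^\infty s^nq(s)\,ds\leq CM .
\end{equation}

\medskip
\noindent{\it Step 1: Most spheres are almost full or almost empty.}
Let $S_e$ be the reflection across $e^\perp$. Consider a chord $I$ that meets $e^\perp$, so that $x\cdot e$ ranges over an interval $(a,b)$ with $a<0<b$. For almost every $x\in I$ with $|x\cdot e|<\min\{-a,b\}$ we have $S_ex\in E$. The integral of $|x\cdot e|$ over the rest of $I$ is $|b^2-a^2|/2=\ell_I|m_I|$. Taking both kinds of chords together,
\[
\int_{E\setminus S_eE}|x\cdot e|\,dx\leq\int_E|m_e|\,dx .
\]

We now average over $e$. Fix $\theta\in\Sp$, and let $\psi\in[0,\pi/2]$ be the angle between $\theta$ and the line $\R e$. The point $\theta'=S_e\theta$ makes the angle $2\psi$ with $-\theta$, and $|\theta-\theta'|=2\cos\psi=2|\theta\cdot e|$. Thus, when $e$ has law $\sigma$, the point $\theta'$ has density
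\[
(\sin\psi/\sin2\psi)^{n-2}=|\theta-\theta'|^{2-n}
\]
with respect to $\sigma$. With $E_s=\{\theta:s\theta\in E\}$, we obtain
\[
\frac{n\om_n}2\int_0^\infty s^n\int_{E_s}\int_{\Sp\setminus E_s}|\theta-\theta'|^{3-n}\,d\sigma(\theta')\,d\sigma(\theta)\,ds\leq M .
\]
For every $\theta$, the integral of $|\theta-\theta'|^{3-n}$ over any set of measure at least $1/2$ is at least $1/C$. Applying this to the larger of $E_s$ and its complement yields
\begin{equation}\label{eq:p}
\int_0^\infty s^n\min\{p(s),1-p(s)\}\,ds\leq CM .
\end{equation}

\medskip
\noindent{\it Step 2: The function $p$ is almost nonincreasing.}
We claim that
\begin{equation}\label{eq:mono}
p(s)-p(s')\leq C_0\,(s/s')^{n-1}q(s)\qquad\text{for a.e. pair }0<s'<s,
\end{equation}
with $C_0=C_0(n)$. Let
\[
\Gamma=\Big\{(\theta,e)\,:\,\theta\cdot e>0,\ |\theta-(\theta\cdot e)e|\leq\frac{s'}{2s}\Big\}.
\]
Then $(\sigma\otimes\sigma)(\Gamma)\geq(s'/s)^{n-1}/C$, and $\theta\cdot e\geq1/2$ on $\Gamma$. For $(\theta,e)\in\Gamma$, the segment joining $s\theta$ to its projection on $e^\perp$ crosses $\pa B_{s'}$ at exactly one point $s'\theta'$. Let $\mathbb P$ be the normalized restriction of $\sigma\otimes\sigma$ to $\Gamma$. The construction commutes with rotations, so $\theta$ and $\theta'$ both have law $\sigma$ under $\mathbb P$.

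If the chord through $s\theta$ meets $e^\perp$, then almost every point of the above segment is in $E$. By Fubini's theorem, for almost every pair $(s,s')$ it is therefore $\mathbb P$-almost surely true that $s\theta\in E\setminus O_e$ implies $s'\theta'\in E$. For such a pair,
\[
p(s)-p(s')\leq\mathbb P(s\theta\in E,\ s'\theta'\notin E)\leq\mathbb P(s\theta\in O_e)\leq\frac{2q(s)}{(\sigma\otimes\sigma)(\Gamma)},
\]
which proves \eqref{eq:mono}.

\medskip
\noindent{\it Step 3: Choice of the radius.}
Let $C_1=2^{n-1}C_0$ and
\[
\Sigma=\{s\geq1/2\,:\,p(s)>1/2,\ C_1q(s)\leq1/4\}.
\]
On $[1/2,\infty)\setminus\Sigma$ we have $p\leq\min\{p,1-p\}+4C_1q$. By \eqref{eq:q} and \eqref{eq:p}, the part of $E$ at these radii has volume at most $CM$. Since $M$ is small and $|E|=\om_n$, the set $\Sigma$ has positive measure. Let $s_*\geq1/2$ be its essential supremum.

For almost every $s\in\Sigma$, inequality \eqref{eq:mono} gives $p\geq1/4$ almost everywhere on $(s/2,s)$. The volume constraint then forces $s_*\leq C$, and we have $|E\setminus B_{s_*}|\leq CM$. It also follows that $p\geq1/4$ almost everywhere on $(s_*/2,s_*)$. There $1-p\leq3\min\{p,1-p\}$, so
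\[
\int_{s_*/2}^{s_*}\big(1-p(s)+q(s)\big)\,ds\leq CM .
\]
For almost every $s'<s_*/2$, averaging \eqref{eq:mono} over $s\in(s_*/2,s_*)$ now gives
\[
(s')^{n-1}(1-p(s'))\leq CM .
\]
Thus $|B_{s_*}\setminus E|\leq CM$ as well. Finally, $|B_{s_*}\triangle B|=\big||B_{s_*}|-|E|\big|\leq CM$.
\end{proof}

\section{Sets of finite perimeter: the Proof of Theorems \ref{thm:main} and \ref{thm:ball}}\label{sec:L1}

Since the integrand in \eqref{eq:force} is nonnegative, we may restrict it to any part of $E$. This allows us to treat each concentration of mass separately.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We take $\delta_0\leq1$.

\medskip
\noindent{\it Step 1: Locating the mass.}
Choose $R_0$ with $\Lambda R_0^{-\alpha}\leq c_*/4$ and $|B_{3R_0}\setminus B_{R_0}|\geq2\Lambda$, and let $Z=\{v_E\geq c_*/2\}$. If $z\in Z$, the potential of $E\cap B_{R_0}(z)$ at $z$ is at least $c_*/4$. By \eqref{eq:sup},
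\[
|E\cap B_{R_0}(z)|\geq\kappa\qquad\text{for some }\kappa=\kappa(n,\alpha)>0 .
\]
A maximal $2R_0$-separated subset of $Z$ therefore has at most $\Lambda/\kappa$ points, and the balls of radius $R=2R_0$ about these points cover $Z$. As long as two of the points are at distance less than $20R$, discard one of them and replace $R$ by $21R$. We end with points $z_1,\dots,z_N\in Z$, possibly none, and a radius $R\in[2R_0,C]$ such that
\[
Z\subset U:=\bigcup_{i=1}^NB_R(z_i),\qquad|z_i-z_j|\geq20R\quad\text{for }i\neq j .
\]
Outside $U$ we have $|v_E-c_*|\geq c_*/2$, so
\begin{equation}\label{eq:outside}
P(E;\R^n\setminus U)\leq2\delta/c_* .
\end{equation}

The set $E$ fills at most half of each annulus $B_{3R}(z_i)\setminus\overline{B_R(z_i)}$. By \eqref{eq:outside} and the Poincar\'e inequality, its volume there is at most $C\delta$. Hence we can choose $t_i\in(2R,3R)$ with $\Hn(E\cap\pa B_{t_i}(z_i))\leq C\delta$, outside the null set of radii for which the usual formulas for the perimeter of $E\cap B_t(z_i)$ and $E\setminus B_t(z_i)$ fail. Put
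\[
F_i=E\cap B_{t_i}(z_i),\qquad G=E\setminus\bigcup_iF_i .
\]
Then $|F_i|\geq\kappa$ and $P(G)\leq C\delta$. Using the isoperimetric inequality for $G$, we get
\begin{equation}\label{eq:pieces}
P\big(F_i;\R^n\setminus B_R(z_i)\big)\leq C\delta,\qquad|G|\leq C\delta^{n/(n-1)}\leq C\delta .
\end{equation}

Let $x_i$ be the barycenter of $F_i$, and define $r_i$ by $\om_nr_i^n=|F_i|$. Then $1/C\leq r_i\leq3R$ and $|x_i-z_i|\leq3R$, so the balls $B_{r_i}(x_i)$ are disjoint.

\medskip
\noindent{\it Step 2: Proof of (i).}
Fix $e\in\Sp$. A chord of $F_i$ that is not a chord of $E$ has an endpoint on $\pa B_{t_i}(z_i)$. By \eqref{eq:coarea} for $F_i$ and \eqref{eq:pieces}, such chords have $\mu_e$-measure at most $C\delta$, and each has length at most $6R$. So the set $F_i^e$ of points of $F_i$ whose chords in $F_i$ and in $E$ agree satisfies
\begin{equation}\label{eq:good}
|F_i\setminus F_i^e|\leq C\delta .
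\end{equation}

Apply Lemma~\ref{lem:force} to $E$ with $t=x_i\cdot e$, keeping only the pairs in $F_i^e\times F_i^e$. For these pairs the diameter in \eqref{eq:force} is at most $6R$. Let $m^i_e$ denote the midpoint function of $F_i$. By \eqref{eq:good}, the remaining pairs in $F_i\times F_i$ have measure at most $C\delta$, and therefore
\[
\iint_{(F_i\times F_i)\cap\{m^i_e(x)>t\geq m^i_e(y)\}}\big(m^i_e(x)-m^i_e(y)\big)\,dx\,dy\leq C\delta .
\]
Identity \eqref{eq:center} for $F_i$ gives $\int_{F_i}|m_e^i-x_i\cdot e|\,dx\leq C\delta$ for every $e$. Proposition~\ref{prop:geom}, applied to $F_i-x_i$, yields
\begin{equation}\label{eq:Fi}
|F_i\triangle B_{r_i}(x_i)|\leq C\delta .
\end{equation}
Together with \eqref{eq:pieces}, this proves (i).

\medskip
\noindent{\it Step 3: Proof of (ii).}
Let $i\neq j$ and $d=|x_i-x_j|\geq14R$. Take $e=(x_i-x_j)/d$ and $t=\frac12(x_i+x_j)\cdot e$. Since $F_i\subset B_{6R}(x_i)$ and $F_j\subset B_{6R}(x_j)$, all $x\in F_i^e$ and $y\in F_j^e$ satisfy
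\[
m_e(x)>t>m_e(y),\qquad m_e(x)-m_e(y)\geq d/7,\qquad\diam(I_e(x)\cup I_e(y))\leq2d .
\]
For $\delta_0$ small, \eqref{eq:good} gives $|F_i^e|,|F_j^e|\geq\kappa/2$. Lemma~\ref{lem:force} then yields $d^{-\alpha-1}\leq C\delta$.

\medskip
\noindent{\it Step 4: Proof of (iii).}
Fix $i$, translate so that $x_i=0$, and write $F=F_i$ and $w=v_{E\setminus F}$. By \eqref{eq:poho},
\begin{equation}\label{eq:radius}
\Big(n-\frac\alpha2\Big)\V(F)-nc_*|F|=\int_{\pa^*F}(v_E-c_*)\,x\cdot\nu_F\,d\Hn-\int_{\pa^*F}w\;x\cdot\nu_F\,d\Hn .
\end{equation}
The first integral is $O(\delta)$, by the definition of $\delta$, \eqref{eq:sup} and \eqref{eq:pieces}.

For the second, take a cutoff $\zeta\in C_c^\infty(B_{3R/2}(z_i))$ with $\zeta=1$ on $B_R(z_i)$ and $|\zeta|+|\nabla\zeta|\leq C$. The contribution of $(1-\zeta)w$ is $O(\delta)$ by \eqref{eq:pieces}. The set $E\setminus F$ is at distance at least $R/2$ from the support of $\zeta$. Hence $w$ is smooth on that support, and
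\[
|w|+|\nabla w|\leq C\eta\quad\text{there, where}\quad\eta:=\delta+\sum_{j\neq i}|x_i-x_j|^{-\alpha}.
\]
The contribution of $\zeta w$ equals $\int_F\dive(\zeta w\,x)\,dx=O(\eta)$.

By \eqref{eq:Fi}, the Lipschitz continuity of $\V$, and \eqref{eq:poho} for a ball, the left side of \eqref{eq:radius} is
\[
n\om_nc_*\,r_i^n\,(r_i^{n-\alpha}-1)+O(\delta).
\]
Since $r_i\in[1/C,C]$, we conclude that $|r_i-1|\leq C\eta$. Now (iii) follows from (ii).
\end{proof}

To deduce Theorem~\ref{thm:ball}, we must exclude sets that are spread so thinly that their potential is small everywhere.

\begin{proof}[Proof of Theorem \ref{thm:ball}]
Fix $c\in\R$, and set $\delta=\int_{\pa^*E}|v_E-c|\,d\Hn$ and $L=L(E)\geq2/3$. Since $A(E)\leq2\om_n$, we may assume $L^{\alpha+1}\delta\leq\e_0$ for a small $\e_0=\e_0(n,\alpha)$. Translate so that the infimum defining $L$ is attained at the origin. Then $|E\cap B_{4L}|\geq3\om_n/4$.

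\medskip
\noindent{\it Step 1: A ball of fixed size carries definite mass.}
Let $p_n=\sigma(\{|e\cdot e_1|\geq1/2\})$, and choose $K=K(n)\geq1$ with $4K^{-n}\leq p_n/2$. We claim that
\begin{equation}\label{eq:conc}
|E\cap B_{4K}(z)|>\om_n/4\qquad\text{for some }z\in\R^n .
\end{equation}
Suppose not. Then the pairs $x,y\in E\cap B_{4L}$ with $|x-y|\geq4K$ have measure at least $3\om_n^2/8$. For each such pair, \eqref{eq:rho} shows that the directions $e$ with
\[
|(x-y)\cdot e|\geq|x-y|/2,\qquad\rho(x,\pm e)\leq K,\qquad\rho(y,\pm e)\leq K
\]
have measure at least $p_n/2$. For these directions, with $T=4L+K$,
\[
|m_e(x)|,|m_e(y)|\leq T,\quad|m_e(x)-m_e(y)|\geq\frac{|x-y|}4,\quad\diam(I_e(x)\cup I_e(y))\leq2|x-y| .
\]
Integrate \eqref{eq:force} over $t\in(-T,T)$ and over $e$. The integration in $t$ produces a second factor $m_e(x)-m_e(y)$. Since $|x-y|\leq8L$, we obtain
\[
L^{-\alpha}/C\leq2T\delta\leq CL\delta .
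\]
This is false for small $\e_0$, which proves \eqref{eq:conc}.

\medskip
\noindent{\it Step 2: Conclusion.}
On the ball in \eqref{eq:conc} we have $1/C\leq v_E\leq C$, and the relative isoperimetric inequality gives $P(E;B_{4K}(z))\geq1/C$. As $\delta$ is small, it follows that $1/C\leq c\leq C$.

Define $\lambda\in[1/C,C]$ by $\lambda^{n-\alpha}c=c_*$. Theorem~\ref{thm:main} applies to $\lambda E$, whose error is $\lambda^{2n-1-\alpha}\delta$. By (i) we have $N\geq1$. If $N\geq2$, then by (i) and (iii) two balls of radius at most $2$ each contain a part of $\lambda E$ of volume at least $\om_n/2$. This forces $|x_1-x_2|\leq CL$, which contradicts (ii) when $\e_0$ is small.

Hence $N=1$, and $E$ is within $C\delta$ of a single ball. Changing the radius of that ball to $1$ at most doubles the distance. Thus $A(E)\leq C\delta\leq CL^{\alpha+1}\delta$.
\end{proof}

\section{Open sets: the Proof of Theorem \ref{thm:annulus}}\label{sec:Linfty}

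We first bound the asymmetry, and then compare the potential at the innermost and outermost boundary points.

\begin{proof}[Proof of Theorem \ref{thm:annulus}]
Let $c=\min_{\pa E}v_E$, $\e=\osc_{\pa E}v_E$, and
\[
Y=\{c\leq v_E\leq c+\e\}\supset\pa E .
\]
Since $r_-=0$ and $r_+=D$ are always possible, we may assume that $\e$ is small.

We shall use the following observation twice. Given $\eta\in(0,1/2)$, if $|E\triangle B|+\e$ is small enough in terms of $n,\alpha,\eta$, then
\begin{equation}\label{eq:thin}
Y\subset B_{1+\eta}\setminus B_{1-\eta}\qquad\text{and}\qquad B_{1-\eta}\subset E\subset B_{1+\eta}.
\end{equation}
Indeed, any fixed thin annulus around $\pa B$ is connected, and meets both $E$ and its complement once $|E\triangle B|$ is small. So it meets $\pa E$. By \eqref{eq:sup}, $c$ is therefore close to $c_*$, and $v_B$ is uniformly close to $c_*$ on $Y$. The strict monotonicity of $v_B$ gives the first inclusion. The others follow because $\pa E\subset Y$, the set $E$ is bounded, and $E$ meets $B_{1-\eta}$.

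\medskip
\noindent{\it Step 1: After a translation, $|E\triangle B|\leq C\e$.}
For $\alpha\geq n-1$ this follows from Theorem~\ref{thm:ball}, since $\pa^*E\subset\pa E$ and $P(E),L(E)\leq D$.

Let $\alpha<n-1$, and place the barycenter of $E$ at the origin, so that $E\subset B_D$. The Lipschitz function $w=\min\{\max\{v_E,c\},c+\e\}$ agrees with $v_E$ at the endpoints of all chords. Hence the right side of \eqref{eq:force} is at most $\int_E|\pa_ew|$. Lemma~\ref{lem:force} with $t=0$, identity \eqref{eq:center} and Proposition~\ref{prop:geom} give
\begin{equation}\label{eq:clamp}
|E\triangle B|\leq C\sup_{e\in\Sp}\int_{B_D}|\pa_ew|\,dx .
\end{equation}

Divide each line parallel to $e$ into intervals of length $h\in(0,1)$. If $\pa_ev_E$ vanishes somewhere on such an interval, then $|\pa_ew|\leq Ch^\beta$ on it by \eqref{eq:C1}. Otherwise $w$ is monotone on the interval, and its variation there is at most $\e$. Thus
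\[
|E\triangle B|\leq C(h^\beta+\e/h)\qquad\text{for all }h\in(0,1),
\]
and so $|E\triangle B|\leq C\e^{\beta/2}$.

For small $\e$, it now follows from \eqref{eq:thin} and \eqref{eq:C1} that $Y$ lies in an annulus on which the radial derivative of $v_E$ is at most $-1/C$. Consequently $|Y|\leq C\e$. Since $|\nabla w|\leq C\chi_Y$ almost everywhere, \eqref{eq:clamp} improves to $|E\triangle B|\leq C\e$.

\medskip
\noindent{\it Step 2: The width of the annulus.}
Let $r_-=\dist(0,\pa E)$, $r_+=\max_{\pa E}|x|$ and $d=r_+-r_-$. By \eqref{eq:thin}, $d$ is as small as we wish, $B_{r_-}\subset E\subset B_{r_+}$, and $r_-\leq1\leq r_+$. Choose $x_\pm\in\pa E$ with $|x_\pm|=r_\pm$. Then
\begin{equation}\label{eq:barrier}
\begin{split}
\e&\geq v_E(x_-)-v_E(x_+)\\
&=\int_{E\setminus B_{r_-}}k(x_--y)\,dy+\int_{B_{r_+}\setminus E}k(x_+-y)\,dy-c_*\big(r_+^{n-\alpha}-r_-^{n-\alpha}\big).
\end{split}
\end{equation}

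The divergence theorem for the field $y\mapsto k(e_1-y)(y-e_1)$ on $B$ gives
\[
(n-\alpha)c_*=\int_{\Sp}k(e_1-\theta)(1-\theta_1)\,d\Hn<\int_{\Sp}k(e_1-\theta)\,d\Hn\leq\infty .
\]
The inequality is strict because $k(e_1-\theta)$ is strictly increasing in $\theta_1$. By monotone convergence, there is $T=T(n,\alpha)$ such that the Lipschitz kernel $k^T=\min\{k,T\}$ satisfies
\[
\gamma:=\int_{\Sp}k^T(e_1-\theta)\,d\Hn-(n-\alpha)c_*>0 .
\]

In the two integrals of \eqref{eq:barrier}, replace $k$ by the smaller kernel $k^T$, and then replace $E$ by $B$. The second replacement loses at most $T|E\triangle B|$. The resulting integrals are over the shells $B\setminus B_{r_-}$ and $B_{r_+}\setminus B$, and their sum is
\[
d\int_{\Sp}k^T(e_1-\theta)\,d\Hn+O(d^2).
\]
Also $r_+^{n-\alpha}-r_-^{n-\alpha}=(n-\alpha)d+O(d^2)$. Hence
\[
\e\geq\gamma d-Cd^2-T|E\triangle B| .
\]
As $d$ is small, Step 1 yields $d\leq C\e$.
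\end{proof}

\section{Open Problems}\label{sec:open}

We do not know whether the perimeter bound in Theorem~\ref{thm:annulus} can be dropped when $\alpha\geq n-1$. In that range $v_E$ need not be Lipschitz, so the truncation used in Step 1 no longer controls the short chords. Step 2 of the proof is unaffected.

It would also be interesting to know whether Theorem~\ref{thm:main}(i) holds with a constant independent of the volume bound $\Lambda$. Our argument charges the whole error $\delta$ to each ball. A uniform estimate would require a way of sharing it among them.

\appendix

\section{Optimality of the exponents}

For small $s>0$, let $Q$ be the diagonal matrix with entries $1+s,(1+s)^{-1},1,\dots,1$, and let $E=QB$. For $\theta\in\Sp$,
\[
v_E(Q\theta)=\int_B|Q(\theta-y)|^{-\alpha}\,dy=c_*+O(s).
\]
Both errors are thus $O(s)$. On the other hand, the distance of this ellipsoid from every ball is at least $s/C$, and so is the width of every annulus containing its boundary. Hence the linear rates cannot be improved.

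Next, for large $d$ define $r\in(0,1)$ by
\[
c_*r^{n-\alpha}+\om_nr^nd^{-\alpha}=c_*,
\]
so that $1-r$ is comparable to $d^{-\alpha}$. Let $E=B_r(0)\cup B_r(de_1)$. On the boundary of each ball, the potential of the other is $\om_nr^nd^{-\alpha}+O(d^{-\alpha-1})$. Therefore $\delta\leq Cd^{-\alpha-1}$ and $1-r\geq\delta^{\alpha/(\alpha+1)}/C$. This shows that the exponents in Theorem~\ref{thm:main}(ii) and (iii) are optimal.

After rescaling to volume $\om_n$, the same sets have asymmetry at least $1/C$, mean radius at most $Cd$, and errors of order $d^{-\alpha-1}$. So the power of $L(E)$ in Theorem~\ref{thm:ball} is optimal, and the constant in Theorem~\ref{thm:annulus} must depend on $D$.

\end{document}
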